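\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^n_+}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\G}{\Gamma}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title[The Nirenberg problem on half spheres]{The Nirenberg problem on half spheres:\\ Infinitely many solutions from one boundary point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Nirenberg problem on a half sphere of dimension $n\ge5$ has infinitely many solutions as soon as the boundary restriction of the prescribed function $K>0$ has one nondegenerate critical point, other than a local maximum, at which the outer normal derivative of $K$ is positive. No symmetry, pinching, flatness or index count is required, and the result holds on every compact manifold with boundary of positive Yamabe type. The solutions are clusters of arbitrarily many boundary bubbles. In particular, the compactness theorem of Ahmedou and Ben Ayed fails without its energy bound for an open set of functions $K$. On the half sphere we also show that no other nondegenerate boundary critical point with nonzero normal derivative can be the sole concentration point of a sequence of solutions.

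\medskip
\noindent{\bf AMS subject classification:} 53C21, 35B44, 58E05.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

Around 1970 Nirenberg asked which functions $K$ on the round sphere $(\mathbb S^n,g_0)$ are scalar curvatures of conformal metrics. For $n\ge3$ one has to solve
$$(\mathcal{NP})\qquad L_{g_0}u=Ku^{(n+2)/(n-2)},\qquad u>0,$$
where $L_g:=-\Delta_g+\frac{n-2}{4(n-1)}R_g$. Some positive functions are excluded by the identity of Kazdan and Warner \cite{KW}, and the classical sufficient conditions for a Morse function are global. In dimensions three and four they take the form of a count over the critical points of $K$, see \cite{BC2,BCCH,Li2}. In higher dimensions one assumes in addition that $K$ is close to a constant \cite{CY} or suitably pinched \cite{MM}.

We study the same question on the half sphere, whose boundary is required to stay minimal:
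$$(\mathcal P)\qquad\begin{cases}L_{g_0}u=Ku^{(n+2)/(n-2)},\quad u>0&\text{in }\Sp,\\ \partial_\nu u=0&\text{on }\partial\Sp.\end{cases}$$
Here $\nu$ is the outer normal. We write $K_1$ for the restriction of $K$ to the boundary. For $n=3$ and generic $K$ the solutions form a compact set whose degree is known \cite{Li1,DMO}. The dimensions $n\ge5$ were investigated by Ahmedou and Ben Ayed. Under nondegeneracy assumptions they described in \cite{AB1} the blow up of subcritical solutions with bounded energy. They also proved there, for $n=5$ and $n\ge7$, that solutions of $(\mathcal P)$ with bounded energy do not blow up. In \cite{AB2} they constructed subcritical solutions with several bubbles clustering at one boundary point $z$. In their setting such clusters can form only under the following condition:

\smallskip
\noindent{\bf (C)} $z$ is a nondegenerate critical point of $K_1$ which is not a local maximum of $K_1$, and $K(z)>0$, $\partial_\nu K(z)>0$.
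\smallskip

These points have been an obstacle for the existence theory, and the pinching theorem \cite[Theorem 1.1]{AB3} assumes that there are none. Our first result says that one such point makes $(\mathcal P)$ solvable, whatever $K$ does elsewhere.

\begin{thm}\label{t1}
Let $n\ge5$ and $K\in C^3(\overline{\Sp})$. If some $z\in\partial\Sp$ satisfies $(C)$, then $(\mathcal P)$ has infinitely many solutions, and their energies are unbounded.
\end{thm}

\begin{remark}
\begin{enumerate}
\item[(i)] The hypothesis is an open condition on $K$. Hence the energy bound in \cite[Theorem 1.4]{AB1} cannot be removed, even for generic $K$. It also follows that the sign condition on $\partial_\nu K$ in hypothesis (H2) of \cite[Theorem 1.1]{AB3} can be deleted.
\item[(ii)] Let $\Sp=\{x_{n+1}>0\}$ and $K=2+x_1-tx_{n+1}$. For $t=0$ there is no solution, because of the Kazdan--Warner identity $\int\langle\n K,\n x_1\rangle u^{2n/(n-2)}=0$. For every $t>0$ there are infinitely many.
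\item[(iii)] The same identity excludes $K=2+x_1(1-x_{n+1})$, for which $\langle\n K,\n x_1\rangle\ge0$ and $\partial_\nu K=x_1$. So in $(C)$ one can neither allow local maxima, nor drop the sign of $\partial_\nu K(z)$, nor drop the requirement that $z$ be critical.
\end{enumerate}
\end{remark}

The round metric plays no role in Theorem \ref{t1}. Let $(M,g)$ be a smooth compact connected manifold with boundary, of positive Yamabe type. After a conformal change we may assume that $R_g>0$ and that $\partial M$ is minimal. The problem becomes
$$(\mathcal P_M)\qquad L_gu=Ku^{(n+2)/(n-2)},\quad u>0\ \text{ in }M,\qquad \partial_\nu u=0\ \text{ on }\partial M.$$
In the next statement $I$ is the energy \eqref{I}, $\varphi_{a,\mu}$ is the boundary bubble \eqref{bubble} with center $a$ and scale $\mu$, and $S>0$ is the limit of $I(\varphi_{z,\mu})$ as $\mu\to0$. The boundary need not be umbilic, and $K$ may change sign.

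\begin{thm}\label{t2}
Let $n\ge5$ and $K\in C^3(M)$, and let $z\in\partial M$ satisfy $(C)$. There are constants $c,C>0$ such that, for every large integer $N$, problem $(\mathcal P_M)$ has a solution
$$u_N=\sum_{i=1}^k\varphi_{a_i,\mu_i}+v_N,\qquad cN\le k\le N,\quad a_i\in\partial M,$$
where $v_N\to0$ in $H^1(M)$ as $N\to\infty$, and each of the three numbers
$$\sum_{i=1}^k\mu_i,\qquad\sum_{i=1}^kd(a_i,z)^2,\qquad I(u_N)-kS$$
lies between $cN^{-n/(n-4)}$ and $CN^{-n/(n-4)}$.
\end{thm}

These solutions concentrate only at $z$. On the half sphere this property characterizes $(C)$, with no assumption on the energy.

\begin{thm}\label{t3}
Let $n\ge5$ and $0<K\in C^3(\overline{\Sp})$. Let $z$ be a nondegenerate critical point of $K_1$ with $\partial_\nu K(z)\ne0$. Then $(\mathcal P)$ has a sequence of solutions converging to zero locally uniformly in $\overline{\Sp}\setminus\{z\}$ if and only if $z$ satisfies $(C)$.
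\end{thm}

Sequences of solutions of $(\mathcal{NP})$ with unbounded energy were found by Chen and Lin \cite{CL2}. The constructions closest to ours are those of Wei and Yan \cite{WY} and, for a Neumann problem, of Wang, Wei and Yan \cite{WWY}. We take from them the idea of using the number of bubbles as the large parameter. In those papers symmetry places equal bubbles on a regular polygon. The related results for $(\mathcal{NP})$ surveyed in \cite{JP} obtain infinitely many solutions when $K$ is periodic or has a continuum of critical points. Here the critical point is isolated and nondegenerate, and all centers and scales are independent unknowns.

Let us outline the proof. If $N$ bubbles of scale $\mu$ are lined up over a length $l$, in a direction where $K_1$ is convex, the energy of each one exceeds $S$ by about $\mu-l^2-(N\mu/l)^{n-2}$. The three terms balance when $N\mu$ is of order $N^{-n/(n-4)}$, which is small for $n\ge5$. We do not solve for an equilibrium chain. We use chains only as test configurations in a linking argument, in the spirit of the observation of Bahri and Coron \cite{BC1} that the interaction prevails when there are many bubbles. The difficulty is to keep the descending flow in the region where the expansion of the energy is valid. We do this by showing that the excess energy of an almost critical configuration is comparable to the sum of its scales. For that purpose we move the centers by monotone Lipschitz maps, which replace the barycentric vector field of \cite{AB1,AB3}, and we control bubble towers with weights of Agmon type \cite{Ag}. All estimates are uniform in the number of bubbles.

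The paper is organized as follows. Section \ref{s2} introduces the neighborhood at infinity. Section \ref{s3} contains the finite dimensional reduction, and Section \ref{s4} the balancing conditions. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s5}, and Theorem \ref{t3} in Section \ref{s6}. The estimates on bubbles are gathered in the appendix.

\section{The neighborhood at infinity}\label{s2}

Except in Section \ref{s6}, we work in the setting of Theorem \ref{t2}. Put $m:=n-2$, $p:=(n+2)/m$ and $L:=L_g$. Multiplying $u$ by a constant, we assume that $K(z)=1$. We write $|\cdot|_*$ for the $L^{2n/(n+2)}$ norm, and on $H^1(M)$ we set
\begin{equation}\label{I}
\|u\|^2=\langle u,u\rangle:=\int_M|\n u|^2+\frac{m}{4(n-1)}R_gu^2,\qquad I(u):=\frac12\|u\|^2-\frac1{p+1}\int_MKu_+^{p+1}.
\end{equation}
By regularity theory \cite{Ch} and the maximum principle, nonzero critical points of $I$ solve $(\mathcal P_M)$.

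Take Fermi coordinates $x=(x',x_n)\in\overline{\R^n_+}$, $|x|<3r_0$, centered at $z$, with $g(0)=\mathrm{Id}$ and with $r_0$ so small that $K\ge1/2$ there. Since $\partial M$ is minimal, $\partial_n\det g=0$ on $\{x_n=0\}$. Let $B^+:=\{|x|<2r_0,\ x_n\ge0\}$. Let $\chi$ be a radial cutoff, equal to $1$ for $|x|\le r_0$ and to $0$ for $|x|\ge2r_0$, such that $\chi$ and $\chi^p$ are smooth. The function $U(y):=c_0(1+|y|^2)^{-m/2}$, with $c_0:=(nm)^{m/4}$, solves $-\Delta U=U^p$. For $a\in\R^{n-1}\times\{0\}$ near $0$ and $\mu>0$, define
\begin{equation}\label{bubble}
\varphi_{a,\mu}(x):=K(a)^{-m/4}\chi(x)\,\mu^{-m/2}U\big(T_a(x-a)/\mu\big),\qquad T_a:=g(a)^{1/2}.
\end{equation}
This function is even in $x_n$, so it satisfies the Neumann condition.

We have $S=\frac1n\int_{\R^n_+}U^{p+1}$. Set
$$b:=\frac{\partial_\nu K(z)}{p+1}\int_{\R^n_+}y_nU^{p+1},\qquad c_1:=c_0\int_{\R^n_+}U^p,\qquad q(a):=\frac{mS}4D^2K_1(z)(a,a).$$
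Condition $(C)$ says that $b>0$ and that, after a rotation, $q(a)=q_+(a^+)-q_-(a^-)$, where $a=(a^+,a^-)\in\R^{n_+}\times\R^{n-1-n_+}$, the forms $q_\pm$ are positive definite and $n_+\ge1$.

For a \emph{configuration} $\xi=(a_i,\mu_i)_{i\le k}\in(\R^{n-1}\times(0,\infty))^k$ put
$$D_{ij}^2:=\mu_i^2+\mu_j^2+|a_i-a_j|^2,\qquad\e_{ij}:=\Big(\frac{\mu_i\mu_j}{D_{ij}^2}\Big)^{m/2},$$
$$H:=b\sum_i\mu_i,\qquad Q_\pm:=\sum_iq_\pm(a_i^\pm),\qquad\G:=c_1\sum_{i<j}\e_{ij},\qquad s:=H+Q_++Q_-+\G.$$
For $1\le k\le N$, the \emph{neighborhood at infinity} is
$$V(k,N):=\{\xi:\ s<\eta_N\ln N\},\qquad\eta_N:=N^{-n/(n-4)}.$$
We always take $N$ large. Constants $c,C,\kappa>0$ do not depend on $k$, $N$ or $\xi$, and $o(1)$ refers to $N\to\infty$. Since $N\le1/s$, H\"older's inequality gives
\begin{equation}\label{sums}
\sum_i\mu_i^{1-t}\le Cs^{1-2t},\qquad\sum_{i\ne j}\e_{ij}^{1-t}\le Cs^{1-3t}\qquad(0<t<1).
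\end{equation}

Write $\varphi_i:=\varphi_{a_i,\mu_i}$ and $\Phi:=\sum\varphi_i$. On $\R^n$ we use the functions
$$\rho_i:=(\mu_i^2+|x-a_i|^2)^{1/2},\qquad\delta_i:=c_0\mu_i^{m/2}\rho_i^{-m},\qquad G_i:=\delta_i^p+\delta_i/\rho_i,$$
$$\sigma:=\sum_i\delta_i,\qquad\pi_i:=\delta_i/\sigma,\qquad\varpi:=\sum_i\pi_i(1-\pi_i)=\sigma^{-2}\sum_{i\ne j}\delta_i\delta_j.$$
When they serve as majorants on $M$, they are restricted to $B^+$. The function $\varpi$ measures the overlap of the bubbles: $1-\max\pi_i\le\varpi\le2(1-\max\pi_i)$.

We shall move a configuration in two ways, and we attach weights $\theta_i$ to each. Dots denote derivatives at time zero, and $\beta>0$ is a small constant, fixed independently of $N$.
\begin{enumerate}
\item[(T)] \emph{Tame variations}: $\dot\mu_i=t_i\mu_i$ and $\dot a_i=Y(a_i)+\mu_iy_i$, where $|t_i|,|y_i|\le1$ and $Y:\R^{n-1}\to\R^{n-1}$ is $1$-Lipschitz with $Y(0)=0$. Here $\theta_i:=1$.
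\item[(D)] \emph{The dilation of small bubbles}: $\dot\mu_i=\theta_i\mu_i$ and $\dot a_i=0$, where $\theta_i:=(s^3/\mu_i)^\gamma$ and $\gamma:=\beta^2m/2$. Here $Y:=0$.
\end{enumerate}
In both cases put
$$s_\theta:=\sum_i\theta_i\mu_i+\sum_{i\ne j}\theta_i\e_{ij},\qquad W:=\Big(\sum_i\pi_i\theta_i^{1/\beta}\Big)^\beta.$$
By H\"older's inequality,
\begin{equation}\label{W}
\sum_i\theta_i\pi_i\le W,\qquad\sum_i\theta_i\pi_i(1-\pi_i)\le W\varpi^{1-\beta}.
\end{equation}
Let $\omega_i:=\theta_i^{1/2}$, and let $\omega:=W^{1/2}$ on $B^+$. On $\{|x|=2r_0\}$ we have $|\n\ln\omega|\le C\beta$. We extend $\ln\omega$ to $M\setminus B^+$ as a $C\beta$-Lipschitz function. In case (T) we simply have $\omega\equiv1$.

Finally let $\hat Y(x):=\chi(2x)(Y(x'),0)$. This field is $C$-Lipschitz and tangent to the boundary, and $\hat Y\cdot\n\chi=0$. For a function $F$ of $\xi$ and $x$ we write
$$\DD F:=\dot F+\hat Y\cdot\n F.$$

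\section{The finite dimensional reduction}\label{s3}

For a fixed number of bubbles the reduction is classical, see \cite{B}. We need a version that is uniform in $k$ and puts no restriction on the relative positions of the bubbles.

\subsection{Estimates of the infinite dimensional part}
Let
$$Z_{i0}:=\varphi_i,\qquad Z_{il}:=\mu_i\,\partial\varphi_i/\partial a_i^l\quad(1\le l<n),\qquad Z_{in}:=\mu_i\,\partial\varphi_i/\partial\mu_i,$$
and define $Z^0_{il}$ in the same way from $\delta_i$. Let $X$ be the orthogonal complement of the $Z_{il}$ with $l\ge1$. Vectors $\lambda=(\lambda_{il})_{i\le k,\,1\le l\le n}$ carry the Euclidean norm.

\begin{lem}\label{linear}
The operator
$$(v,\lambda)\longmapsto\Big(I''(\Phi)v-\sum\lambda_{il}\langle Z_{il},\cdot\rangle,\ (\langle Z_{il},v\rangle)_{i\le k,\,l\ge1}\Big)$$
from $H^1(M)\times\R^{nk}$ to its dual is invertible. For $N$ large the inverse is bounded independently of $k$, $N$, $\xi$ and $\beta$.
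\end{lem}

\begin{proof}
Consider the Gram matrix of the $Z_{il}$, $0\le l\le n$. By Lemmas \ref{point} and \ref{two}, its diagonal blocks converge to a fixed positive diagonal matrix, and the absolute values of the other entries add up to $O(\G)$. The form $I''(\Phi)$ is bounded by Lemma \ref{hardy}. So it is enough to invert $I''(\Phi)$ on $X$.

We have $I''(\Phi)(\varphi_i,\varphi_i)\le(1-p)nS+o(1)$ and, by Lemma \ref{overlap},
$$\sum_{i\ne j}|I''(\Phi)(\varphi_i,\varphi_j)|\le C\G+C\int\sigma^{p+1}\varpi=o(1).$$
Hence $I''(\Phi)\le-c$ on the span of the $\varphi_i$, and also on its projection $X^-$ onto $X$. The complement $X^+$ of $X^-$ in $X$ consists of the functions orthogonal to all $Z_{il}$, $0\le l\le n$. We show that $I''(\Phi)\ge c$ on $X^+$. This suffices, because then $I''(\Phi)(v^++v^-,v^+-v^-)\ge c\|v^++v^-\|^2$ for $v^\pm\in X^\pm$.

Let $v\in X^+$ and fix a small $\vartheta>0$. We write $\epsilon$ for quantities which tend to $0$ with $\vartheta$. Let $0\le\zeta_1\le1$ be a cutoff supported in $\{|x|<\vartheta\}$, equal to $1$ near $0$, with $\|\n\zeta_1\|_{L^n}\le\vartheta$. If $k\ge2$, the function
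$$w:=\sigma-\max_i\delta_i=\min_i\sum_{j\ne i}\delta_j$$
is positive and superharmonic. Let $\zeta_2$ equal $1$ where $w/\sigma\le\vartheta^2$, equal $0$ where $w/\sigma\ge\vartheta$, and be affine in $\ln(w/\sigma)$ in between. If $k=1$ let $\zeta_2=1$. Put $\zeta:=\zeta_1\zeta_2$. Lemma \ref{hardy}, applied to $w$ and $\sigma$, gives $\int|\n\zeta|^2v^2\le\epsilon\|v\|^2$.

The closed sets $\{\pi_i\ge1-\vartheta\}$ are disjoint and cover the support of $\zeta$. Thus $\zeta v=\sum v_i$, with $v_i$ supported in the $i$-th set, and
$$\sum_i\int|\n v_i|^2dx\le(1+\epsilon)\|v\|^2.$$
By Lemma \ref{overlap}, $\sigma^{p-1}$ is $o(1)$ in $L^{n/2}(B^+\cap\{\zeta<1\})$. Therefore
$$\int_MK\Phi^{p-1}v^2\le(1+\epsilon)\sum_i\int\delta_i^{p-1}v_i^2\,dx+o(\|v\|^2).$$
By stereographic projection, the first three eigenvalues of $-\Delta f=\lambda\delta_i^{p-1}f$ on $\R^n_+$, with Neumann condition, are $1$, $p$ and $p(n+4)/n$. The first two eigenspaces are spanned by the $Z^0_{il}$. Hence
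$$p\int\delta_i^{p-1}v_i^2\,dx\le\frac n{n+4}\int|\n v_i|^2dx+C\sum_{l=0}^n\Big(\int v_i\,\Delta Z^0_{il}\,dx\Big)^2.$$
Outside $A_i:=B^+\cap(\{\zeta_1<1\}\cup\{1-\pi_i\ge\vartheta^2\})$ we have $v_i=v$ in $B^+$. As $\int_MvLZ_{il}=0$, Lemma \ref{point} gives
$$\Big|\int v_i\,\Delta Z^0_{il}\,dx\Big|\le C\int_{A_i}\delta_i^p|v|+Cs^{1/2}\int_{B^+}\delta_i^p|v|+C\mu_i\|v\|.$$
Moreover $\int_{A_i}\delta_i^{p+1}\le C_\vartheta(\mu_i^n+\sum_{j\ne i}\e_{ij})$. Using H\"older's inequality, the fact that $2p/(p+1)>1$, and Lemma \ref{hardy}, we see that the squares of the right hand sides add up to $o(\|v\|^2)$. So $I''(\Phi)(v,v)\ge(\frac4{n+4}-\epsilon-o(1))\|v\|^2$.
\end{proof}

Let $R_i:=L\varphi_i-K\varphi_i^p$ and
$$R:=L\Phi-K\Phi^p=\sum_iR_i-K\Big(\Phi^p-\sum_i\varphi_i^p\Big).$$
Note that $0\le\Phi^{p-1}-\varphi_i^{p-1}\le C\sigma^{p-1}(1-\pi_i)$. Hence Lemma \ref{point} and \eqref{W} give
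$$|R|\le C\sum_i\delta_i/\rho_i+C\sigma^p\varpi,\qquad|\DD R|\le C\sum_i\theta_i\delta_i/\rho_i+CW\sigma^p\varpi^{1-\beta}.$$
Since $(\sum\omega_i\mu_i)^2\le Cs\,s_\theta$, Lemmas \ref{overlap} and \ref{weights} yield
\begin{equation}\label{R}
|\omega R|_*^2+|\omega^{-1}\DD R|_*^2\le Cs^\kappa s_\theta.
\end{equation}

\begin{pro}\label{red}
There is $\varrho>0$, independent of $N$, such that for every $\xi\in V(k,N)$ there is a unique $v=v(\xi)\in X$ with $\|v\|\le\varrho$ and
\begin{equation}\label{proj}
I'(\Phi+v)=\sum_{i,\ l\ge1}\lambda_{il}\langle Z_{il},\cdot\rangle\qquad\text{for some }\lambda.
\end{equation}
The map $\xi\mapsto v$ is $C^1$. For both choices of the weights,
\begin{equation}\label{v}
\|\omega v\|^2+\sum\theta_i\lambda_{il}^2\le Cs^\kappa s_\theta.
\end{equation}
\end{pro}

\begin{proof}
For every $\epsilon>0$ we have $|(\Phi+v)_+^{p-1}-\Phi^{p-1}|\le\epsilon\Phi^{p-1}+C_\epsilon|v|^{p-1}$. So, by Lemma \ref{hardy}, $I''(\Phi+v)-I''(\Phi)$ is uniformly small when $\|v\|$ is small. Existence, uniqueness, $C^1$ dependence and \eqref{v} with $\theta_i=1$ now follow from Lemma \ref{linear}, \eqref{R}, the contraction principle and the implicit function theorem.

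For the other weights put $\hat v:=\omega v$ and $\hat\lambda_{il}:=\omega_i\lambda_{il}$. Lemma \ref{hardy} gives, for $f\in H^1(M)$,
$$\langle v,\omega f\rangle-\langle\hat v,f\rangle=\int(f\n\hat v-\hat v\n f)\cdot\n\ln\omega-\int|\n\ln\omega|^2\hat vf=O(\beta)\|\hat v\|\|f\|.$$
Since $|LZ_{il}|\le CG_i$, Lemma \ref{weights} gives
$$\sum\lambda_{il}\langle Z_{il},\omega f\rangle=\sum\hat\lambda_{il}\langle Z_{il},f\rangle+o(|\hat\lambda|\,\|f\|).$$
It also shows that the vector with entries $\langle Z_{il},\hat v\rangle=\int(1-\omega_i/\omega)\hat v\,LZ_{il}$ has norm $o(\|\hat v\|)$. Now write $I'(\Phi+v)=I'(\Phi)+\int_0^1I''(\Phi+tv)v\,dt$ and test \eqref{proj} with $\omega f$. We find that the operator of Lemma \ref{linear} maps $(\hat v,\hat\lambda)$ to an element of norm at most
$$C|\omega R|_*+(C\beta+o(1))(\|\hat v\|+|\hat\lambda|),$$
with $C$ independent of $\beta$. For $\beta$ small, \eqref{v} follows from \eqref{R}.
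\end{proof}

\subsection{Expansion of the reduced functional}
Define $E(\xi):=I(\Phi+v(\xi))-kS$ on $V(k,N)$. A tame variation may move $a_i$ at a speed much larger than $\mu_i$. The next result shows that the error term remains small nevertheless.

\begin{pro}\label{exp}
We have $E=H-Q_++Q_--\G+O(s^{1+\kappa})$, and
$$\dot E=\dot H-\dot Q_++\dot Q_--\dot\G+\begin{cases}O(s^{1+\kappa})&\text{in case (T)},\\O(s^\kappa s_\theta)&\text{in case (D)}.\end{cases}$$
\end{pro}

\begin{proof}
By approximation we may assume that $Y$ is smooth. We differentiate integrals by the formula $\frac d{dt}\int F=\int(\DD F+F\operatorname{div}\hat Y)$. Here $\operatorname{div}\hat Y$ is bounded, and it vanishes in case (D). So it is enough to bound $\DD F$ in both cases and $F$ in case (T). The bounds on $F$ also give the expansion of $E$ itself.

\emph{Step 1: the contribution of $v$.} By \eqref{proj} and elliptic regularity, $v\in H^2(M)$. Let $v_t$ be $v$ transported by the flow of $\hat Y$. Then $t\mapsto v_t$ is $C^1$ in $H^1(M)$ and $\DD v_t=0$. Using \eqref{proj} and differentiating the relations $\langle Z_{il},v(\xi)\rangle=0$, we get
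$$\dot E=\frac d{dt}I(\Phi+v_t)-\sum\lambda_{il}\frac d{dt}\int v_t\,LZ_{il}.$$
By Lemma \ref{point} the last sum is at most $C\sum\theta_i|\lambda_{il}|\int G_i|v|$. By Lemmas \ref{hardy} and \ref{weights} this is at most $C|\hat\lambda|\,\|\omega v\|$. Next,
$$I(\Phi+v_t)=I(\Phi)+\int Rv_t+\frac12\|v_t\|^2-\int K\mathcal G(\Phi,v_t),$$
where $\mathcal G(\Phi,v):=\frac1{p+1}\big((\Phi+v)_+^{p+1}-\Phi^{p+1}\big)-\Phi^pv$. The derivative of the second term is $O(s^\kappa s_\theta)$ by \eqref{R} and \eqref{v}. That of the third is $O(\|v\|^2)$ in case (T), by a change of variables, and is zero in case (D). For the fourth we use
$$|\mathcal G|+\Phi|\partial_\Phi\mathcal G|\le C(\Phi^{p-1}v^2+|v|^{p+1}),\qquad|\DD\Phi|\le CW\Phi,$$
which bound its derivative by $C\|\omega v\|^2$. Thus $\dot E=\frac d{dt}I(\Phi)+O(s^\kappa s_\theta)$.

\emph{Step 2: the sum of bubbles.} With $F:=\Phi^{p+1}-\sum\varphi_i^{p+1}-(p+1)\sum_{i\ne j}\varphi_i^p\varphi_j$ we have
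\begin{equation}\label{IPhi}
I(\Phi)=\sum_iI(\varphi_i)+\frac12\sum_{i\ne j}\int(R_i-K\varphi_i^p)\varphi_j-\frac1{p+1}\int KF.
\end{equation}
By Lemma \ref{one} the first sum is $kS+H-Q_++Q_-$, up to an error $O(s^{3/2})$. The derivative of this error is $O(s^{3/2})$ in case (T) and $O(s^{1/2}s_\theta)$ in case (D).

By Lemma \ref{point}, the difference between $(K\varphi_i^p-R_i)\varphi_j\sqrt{\det g}$ and $\delta_i^p\delta_j$ is bounded on $\R^n_+$ by $C(s^{1/2}\delta_i^p+\delta_i/\rho_i)\delta_j$. Its $\DD$-derivative obeys the same bound multiplied by $\theta_i+\theta_j$. By Lemma \ref{two} this majorant has integral $O(s^{1/2}\e_{ij})$. Since $|\dot\e_{ij}|\le C(\theta_i+\theta_j)\e_{ij}$, the same lemma shows that the second term of \eqref{IPhi} is $-\G$, with errors of the required size.

Regard $F$ as a homogeneous function of $(\varphi_1,\dots,\varphi_k)$. Then
$$\frac{\partial_iF}{p+1}=\Phi^p-\sum_j\varphi_j^p-p\varphi_i^{p-1}(\Phi-\varphi_i).$$
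Let $p_0:=\min(p,2)$, and note that $p_0>n/m$. Normalize $\Phi=1$ and $\max\varphi_j=1-w$. The right hand side is $O(w^{p_0})$ for an index attaining the maximum, and $O(w^{p_0-1})$ for the others. Hence $|\partial_iF|\le C\sigma^p(1-\pi_i)\varpi^{p_0-1}$ for all $i$. By \eqref{W}, for $\beta$ small,
$$|\DD F|\le C\sum_i\theta_i\varphi_i|\partial_iF|\le CW\sigma^{p+1}\varpi^{n/m}.$$
By Euler's identity $|F|$ obeys the same bound with $W=1$. Lemma \ref{overlap} completes the proof.
\end{proof}

\section{Balancing conditions for large clusters}\label{s4}

Call a velocity \emph{admissible} if it is the sum of a tame variation and $\tau$ times the variation (D), with $0\le\tau\le1$. These velocities form a convex set. Let $|\partial E|(\xi)$ be the supremum of $-\dot E$ over this set. Tame variations can be reversed, so they satisfy $|\dot E|\le|\partial E|$.

\begin{pro}\label{bal}
Consider a sequence of configurations $\xi\in V(k,N)$, with $N\to\infty$ and arbitrary $k\le N$, such that $|\partial E|=o(s)$. Then
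$$Q_-=o(s),\qquad Q_+=\frac H2+o(s),\qquad\G=\frac Hm+o(s),\qquad\liminf\frac s{\eta_k}>0.$$
\end{pro}

\begin{proof}
Order the bubbles so that $\mu_1\le\dots\le\mu_k$, and let $\alpha_{ij}:=|a_i-a_j|^2/D_{ij}^2$. This number is close to $1$ for bubbles sitting side by side, and close to $0$ for a concentric tower. For $i<j$ we have
\begin{equation}\label{ratio}
\mu_i^2/D_{ij}^2\le\e_{ij}^{2/m}=o(1),\qquad\mu_j/\mu_i\ge\tfrac12(1-\alpha_{ij})\e_{ij}^{-2/m}\ge c(1-\alpha_{ij})s^{-2/m}.
\end{equation}
If $\dot\mu_i=t_i\mu_i$ and $\dot a_i=Y(a_i)$, and if $Y_{ij}:=(a_i-a_j)\cdot(Y(a_i)-Y(a_j))/D_{ij}^2$, then
\begin{equation}\label{edot}
\frac{\dot\e_{ij}}{\e_{ij}}=\frac m2\Big[(t_i-t_j)\Big(1-\frac{2\mu_i^2}{D_{ij}^2}\Big)+2\alpha_{ij}t_j\Big]-mY_{ij}.
\end{equation}
So Proposition \ref{exp} gives the balancing condition
\begin{equation}\label{B}
b\sum_it_i\mu_i-\sum_i\n q(a_i)\cdot Y(a_i)-\frac{mc_1}2\sum_{i<j}\e_{ij}\big(t_i-t_j+2\alpha_{ij}t_j-2Y_{ij}\big)=o(s),
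\end{equation}
uniformly for bounded $t_i$ and $1$-Lipschitz $Y$ with $Y(0)=0$.

\emph{Step 1: linear fields.} The choice $t_i=0$, $Y(a)=(0,a^-)$ gives $Q_-=o(s)$, since $Y_{ij}\ge0$. The choice $t_i=1$, $Y(a)=a$ then gives $H=2Q_++o(s)$. The choice $t_i=1$, $Y=0$ gives
\begin{equation}\label{arcs}
H=mc_1\sum_{i<j}\alpha_{ij}\e_{ij}+o(s)\le m\G+o(s).
\end{equation}

\emph{Step 2: very small bubbles.} We use the variation (D), that is, $t_i=\theta_i$ in \eqref{edot}. Let $i<j$, so that $\theta_i\ge\theta_j$. By \eqref{ratio}, either $\alpha_{ij}\ge1/2$ or $\theta_j\le\theta_i/2$. In both cases $\dot\e_{ij}\ge c\theta_i\e_{ij}$. By \eqref{sums},
\begin{equation}\label{Hdot}
\sum_i\theta_i\mu_i\le Cs^{1+\gamma}.
\end{equation}
Since $\dot E\ge-|\partial E|$, Proposition \ref{exp} yields $\sum_{i<j}\theta_i\e_{ij}=o(s)$. In particular
\begin{equation}\label{deep}
\sum_{i<j,\ \mu_i\le s^3}\e_{ij}=o(s).
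\end{equation}

\emph{Step 3: a covering argument.} Put $P:=(ks)^{1/2}$, so that $\sum|\n q(a_i)|\le CP$. We claim that, uniformly for $\Lambda\ge1$ and $J\subset\{1,\dots,k\}$,
\begin{equation}\label{cover}
\sum_{i<j,\ j\in J}\alpha_{ij}\e_{ij}\le\frac{Cs}\Lambda+C\,\#J\,(\Lambda P)^m+o(s).
\end{equation}
Let $r_j$ be the largest $r$ such that $\sum_{|a_i-a_j|\le r}\mu_i\ge\Lambda Pr$. Then $r_j\ge\mu_j/(\Lambda P)$. Summing over dyadic annuli, we get for each $j$
$$\sum_{i<j,\ |a_i-a_j|>r_j}\e_{ij}\le\mu_j^{m-1}\sum_{|a_i-a_j|>r_j}\frac{\mu_i}{|a_i-a_j|^m}\le C\mu_j^{m-1}\Lambda P\,r_j^{1-m}\le C(\Lambda P)^m.$$
It remains to treat the pairs with $|a_i-a_j|\le r_j$. Among the closed balls $\overline B(a_j,r_j)$, Vitali's lemma provides disjoint ones whose triples cover all the others. Their radii add up to at most $\sum\mu_i/(\Lambda P)$. Hence the projection $F_l$ of $\bigcup_j\overline B(a_j,r_j)$ onto the $l$-th axis has measure at most $Cs/(\Lambda P)$. Define
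$$Y^l(a):=\int_0^{a^l}\mathbf 1_{F_l},\qquad1\le l\le n-1.$$
This map is $1$-Lipschitz and $|Y|\le Cs/(\Lambda P)$. We have $Y_{ij}\ge0$ for all pairs, and $Y_{ij}=\alpha_{ij}$ if $|a_i-a_j|\le r_j$. So \eqref{B}, with $t_i=0$, bounds the sum of $\alpha_{ij}\e_{ij}$ over the remaining pairs by $Cs/\Lambda+o(s)$. This proves \eqref{cover}.

\emph{Step 4: towers are negligible.} Let $\ell:=\ln(1/s)\ge\ln N$. By the definition of $V(k,N)$,
\begin{equation}\label{kP}
kP^m=s\,(s/\eta_k)^{(n-4)/2}\le s\,\ell^{n/2}.
\end{equation}
Put $\bar\mu:=\ell^{2n}s/k\in[s^2,1]$ and $J:=\{j:\mu_j>\bar\mu\}$. Then $\#J\le Ck\ell^{-2n}$, and \eqref{cover} with $\Lambda=\ell$ gives
\begin{equation}\label{big}
\sum_{i<j,\ j\in J}\alpha_{ij}\e_{ij}=o(s).
\end{equation}
We apply \eqref{B} with $Y=0$ and the bounded numbers
$$t_i:=\frac1m+\frac1\ell\ln\frac{\bar\mu}{\max(\mu_i,s^3)}.$$
If $i<j$ and $\mu_i>s^3$, then
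$$t_i-t_j=\frac1\ell\ln\frac{\mu_j}{\mu_i}\ge\frac2m(1-\alpha_{ij})-o(1).$$
Indeed, this is trivial if $1-\alpha_{ij}\le1/\ell$, and otherwise it follows from \eqref{ratio}. Moreover $t_j\ge1/m$ for $j\notin J$. Together with \eqref{deep} and \eqref{big} this gives
$$\frac{mc_1}2\sum_{i<j}\e_{ij}(t_i-t_j+2\alpha_{ij}t_j)\ge\G-o(s).$$
On the other hand $\ln(\bar\mu/\mu_i)\le2n\ln\ell+s/(k\mu_i)$, so that $b\sum t_i\mu_i\le H/m+o(s)$. Hence $\G\le H/m+o(s)$, and \eqref{arcs} turns this into an equality.

\emph{Step 5: the number of bubbles.} We now know that $s=(\frac32+\frac1m)H+o(s)$. Combine \eqref{arcs} with \eqref{cover} for $J=\{1,\dots,k\}$ and a large fixed $\Lambda$. This gives $s\le CkP^m$, and the identity in \eqref{kP} yields $s\ge c\eta_k$.
\end{proof}

For the sequences of Proposition \ref{bal} we have $E=(\frac12-\frac1m)H+o(s)$, and $m>2$. Arguing by contradiction, we obtain $c_2>0$ such that, for $N$ large and $\xi\in V(k,N)$,
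\begin{equation}\label{key}
|\partial E|\le c_2s\quad\Longrightarrow\quad E\ge c_2s,\quad H\ge c_2s,\quad s\ge c_2\eta_k.
\end{equation}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{s5}

Theorem \ref{t1} is a special case of Theorem \ref{t2}. To prove the latter we fix a large $N$, write $\eta:=\eta_N$, and work in $V(N,N)$. By Proposition \ref{exp},
\begin{equation}\label{E}
0.9(H+Q_-)-1.1(Q_++\G)\le E\le1.1(H+Q_-)-0.9(Q_++\G).
\end{equation}

\subsection{Chains of bubbles}
Define
$$\Psi(\xi):=\big(a_1^+,\ |a_2-a_1|,\dots,|a_N-a_{N-1}|,\ H\big)\in\R^{n_++N}.$$
To $\zeta=(y,d_1,\dots,d_{N-1},h)\in\R^{n_+}\times(0,\infty)^N$ we associate the \emph{chain} $\xi(\zeta)$ given by
$$a_1=(y,0),\qquad a_{i+1}=a_i+d_ie_1,\qquad\mu_i=\mu:=h/(bN).$$
Then $\Psi(\xi(\zeta))=\zeta$. Since $n_+\ge1$, chains have $Q_-=0$.

If $\G$ is small on a chain, then $d_i\ge\mu$ and $\e_{i,i+1}\ge c(\mu/d_i)^m$. At least $N/2$ of the centers lie in the ball of radius $l:=C(Q_+/N)^{1/2}$ about $0$. They are consecutive, and their gaps add up to at most $2l$. By convexity $\G\ge cN(h/l)^m$. Therefore
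$$Q_++\G\ge cN\big(l^2+(h/l)^m\big)\ge cNh^{2m/n}=c\,(h/\eta)^{(n-4)/n}h.$$
So we can fix $\Lambda_0$, independently of $N$, such that chains with $h=\Lambda_0\eta$ have $Q_++\G>2\Lambda_0\eta$.

Next, for $h_*>0$, let
$$\zeta_*:=\big(0,\ 3^{-1}h_*^{3/5},\dots,3^{1-N}h_*^{3/5},\ h_*\big).$$
Every configuration with $\Psi(\xi)=\zeta_*$ satisfies $|a_i^+|\le h_*^{3/5}$ and $|a_i-a_j|\ge\frac123^{-i}h_*^{3/5}$ for $i<j$. As $m\ge3$, this gives $Q_++\G\le C_Nh_*^{6/5}$, with $C_N$ depending on $N$. We fix $h_*<\Lambda_0\eta$ so small that $C_Nh_*^{6/5}\le h_*/4$. Then, by \eqref{E},
\begin{equation}\label{link}
E\ge h_*/2\qquad\text{on }V(N,N)\cap\Psi^{-1}(\zeta_*).
\end{equation}
The set
$$O:=\{\zeta:\ h_*/10<h<\Lambda_0\eta,\quad(Q_++\G)(\xi(\zeta))<2\Lambda_0\eta\}$$
is open, contains $\zeta_*$, and has compact closure in $\R^{n_+}\times(0,\infty)^N$. On $\xi(\overline O)$ we have $s\le3\Lambda_0\eta$, so $\xi(\overline O)\subset V(N,N)$. On $\partial O$ either $h=h_*/10$ or $Q_++\G=2\Lambda_0\eta$. Hence
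\begin{equation}\label{levels}
E<2\Lambda_0\eta\ \text{ on }\xi(\overline O),\qquad E<h_*/4\ \text{ on }\xi(\partial O).
\end{equation}

\subsection{The deformation argument}
\begin{lem}\label{PS}
The infimum of $|\partial E|$ over $\mathcal U:=\{\xi\in V(N,N):\ h_*/4<E<2\Lambda_0\eta\}$ is zero.
\end{lem}

\begin{proof}
Suppose that $|\partial E|\ge\epsilon_0>0$ on $\mathcal U$. By \eqref{key} we also have $|\partial E|\ge c_2s-E$ there. Each fixed choice of $(t_i,y_i,Y,\tau)$ defines a locally Lipschitz field of admissible velocities. A partition of unity therefore gives a locally Lipschitz admissible field on $\mathcal U$ along which
$$\dot E\le-\tfrac12\max(\epsilon_0,\ c_2s-E).$$
Multiply it by a cutoff function of $E$ which vanishes for $E\le0.3h_*$ and equals $1$ for $E\ge0.4h_*$. Let $\phi_t$ be the resulting flow.

Consider a nonconstant trajectory starting in $\xi(\overline O)$, and let $B:=H+Q_-$. Along it $0<E<2\Lambda_0\eta$, so $s\le3B$ by \eqref{E}. Admissible velocities satisfy $|\dot B|\le Cs$, in view of \eqref{Hdot}. When $B\ge4\Lambda_0\eta/c_2$ we have $c_2s-E\ge c_2s/2$, and hence $\dot B\le-C\dot E$. The total decrease of $E$ is less than $2\Lambda_0\eta$. It follows that $s\le C\eta$ along the trajectory, with $C$ independent of $N$, and we may assume that $C<\ln N$. Moreover $\dot\mu_i\ge-\mu_i$. So on bounded time intervals the trajectory stays in a compact subset of $V(N,N)$, and it exists for all $t\ge0$.

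For $T$ large, $E\le0.4h_*$ on $\phi_T(\xi(\overline O))$. By \eqref{levels}, the continuous map $\zeta\mapsto\Psi(\phi_T(\xi(\zeta)))$ is the identity on $\partial O$. By Brouwer degree it takes the value $\zeta_*$, which contradicts \eqref{link}.
\end{proof}

\subsection{Passing to the limit}
Keep $N$ fixed and take $\xi^j\in\mathcal U$ with $|\partial E|(\xi^j)\to0$. Since $s\ge E/2\ge h_*/8$ on $\mathcal U$, \eqref{key} applies for large $j$ and gives
\begin{equation}\label{lim}
H(\xi^j)\ge c_2h_*/8,\qquad s(\xi^j)\le2\Lambda_0\eta_N/c_2.
\end{equation}
For $l\ge1$ the variation with $\dot\Phi=Z_{il}$ is tame. Along it, by \eqref{proj},
$$\dot E=\sum_{i',l'}\lambda_{i'l'}\langle Z_{i'l'},Z_{il}\rangle-\sum_{l'}\lambda_{il'}\langle\dot Z_{il'},v\rangle.$$
The Gram matrix is uniformly invertible, $\|\dot Z_{il'}\|\le C$, and $\|v\|$ is small. Hence $\lambda(\xi^j)\to0$, and $u^j:=\Phi(\xi^j)+v(\xi^j)$ is a bounded sequence with $I'(u^j)\to0$. Along a subsequence it converges weakly to a critical point $u_N$ of $I$, and all centers and scales converge.

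The bubbles whose scales tend to zero converge weakly to zero. By \eqref{lim}, some $k\ge1$ bubbles remain. They converge strongly, and their limit is a configuration $\xi\in V(k,N)$ with $s(\xi)\le C\eta_N$. Thus $u_N=\Phi(\xi)+v_N$, where $\|v_N\|\le\varrho$ and $v_N$ satisfies the orthogonality conditions for $\xi$. By the uniqueness in Proposition \ref{red}, $v_N=v(\xi)$. Since $I'(u_N)=0$, we have $|\partial E|(\xi)=0$.

Now \eqref{key} gives $c_2\eta_k\le s(\xi)\le C\eta_N$, so that $k\ge cN$ and $s(\xi)$ is comparable to $\eta_N$. By Proposition \ref{bal}, so are $H$, $Q_++Q_-$ and $E=I(u_N)-kS$, for $N$ large. In particular $u_N\ne0$, and $u_N$ solves $(\mathcal P_M)$. Finally $\|v_N\|\to0$ by \eqref{v}. This proves Theorem \ref{t2}. \qed

\section{Proof of Theorem \ref{t3}}\label{s6}

If $(C)$ holds, the solutions of Theorem \ref{t2} tend to zero in $L^{p+1}$ outside every neighborhood of $z$. By small energy regularity they tend to zero locally uniformly away from $z$.

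Conversely, let $(u_j)$ be such a sequence and suppose that $(C)$ fails. Project stereographically from $-z$ and reflect across the boundary. Then $-\Delta u_j=Ku_j^p$ in $\R^n$, $z$ is the origin, and $|x|^mu_j(x)$ has a limit at infinity. The function $K$ is even in $x_n$, with bounded first and second derivatives in each half space, and $x\cdot\n K$ is bounded. We may assume that $K(0)=1$.

\medskip
\emph{Case 1: $z$ is a local maximum of $K_1$ and $\partial_\nu K(z)>0$.} In a small ball $B_r$ we have $-x\cdot\n K\ge cf$, where $f:=|x'|^2+|x_n|$. By Harnack's inequality on the sphere, $u_j$ is comparable outside $B_r$ to $M_j|x|^{-m}$, for some $M_j\to0$. The Kazdan--Warner identity $\int(x\cdot\n K)u_j^{p+1}=0$ gives $\int_{B_r}fu_j^{p+1}\le CM_j^{p+1}$. Green's formula at a point with $|x|=2r$ gives $M_j\le C\int_{B_r}u_j^p+CM_j^p$. Since $n\ge5$ we have $2p<n+1$, so $f^{-p}$ is integrable on $B_r$. H\"older's inequality now yields $M_j\le CM_j^p$, which is impossible.

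\medskip
\emph{Case 2: $\partial_\nu K(z)<0$.} We use moving spheres, with a correction term in the manner of \cite{CL1,Z}. Let $x_j$ be a maximum point of $u_j$ with $x_{j,n}\ge0$, and write $u_j(x_j)=c_0\mu_j^{-m/2}$. By Sobolev's inequality $u_j$ cannot tend to zero in $L^{p+1}$, so $\mu_j\to0$ and $x_j\to0$. For a large constant $A$, chosen below, put
$$\hat x_j:=x_j-\min(x_{j,n},A\mu_j)e_n,\qquad v_\lambda(y):=(\lambda\mu_j)^{m/2}u_j(\hat x_j+\lambda\mu_jy),$$
and let $v_\lambda^*(y):=|y|^{-m}v_\lambda(y/|y|^2)$. Along a subsequence $\min(x_{j,n}/\mu_j,A)\to d$, and either (a) $d=A$, or (b) $\hat x_{j,n}=0$ for all $j$. Let $\lambda_0:=(1+d^2)^{1/2}$. Positive entire solutions of $-\Delta u=u^p$ are bubbles \cite{CGS}, so in $C^2_{loc}$
$$v_\lambda\to U_\lambda:=c_0\lambda^{m/2}\big(\lambda^2|y|^2-2\lambda dy_n+\lambda_0^2\big)^{-m/2}.$$
One obtains $U^*_\lambda$ by exchanging $\lambda^2$ and $\lambda_0^2$ in the bracket. So $U_\lambda-U_\lambda^*$ has the sign of $\lambda_0-\lambda$ in $\Sigma:=\{|y|>1\}$.

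Let $w_\lambda:=v_\lambda-v_\lambda^*$. For fixed $\lambda<\lambda_0$ and $j$ large, $w_\lambda\ge0$ in $\Sigma$. On a large annulus $\{1\le|y|\le A'\}$ this follows from $C^1$ convergence. For $|y|\ge A'$, superharmonicity bounds $|y|^mv_\lambda$ from below by its minimum on $\{|y|=A'\}$. That minimum is close to $c_0\lambda^{-m/2}$, whereas $|y|^mv^*_\lambda$ is close to the smaller number $c_0\lambda^{m/2}\lambda_0^{-m}$.

Put $\hat K(y):=K(\hat x_j+\lambda\mu_jy)$. Whenever $w_\lambda\ge0$ in $\Sigma$, we have there
$$-\Delta w_\lambda\ge\big(\hat K(y)-\hat K(y/|y|^2)\big)(v_\lambda^*)^p.$$
Now $\n K(x)=b'\operatorname{sign}(x_n)e_n+O(|x|^{1/2})$ on $\R^n$, with $b'>0$. We integrate this along the segment from $y/|y|^2$ to $y$, and use that $v_\lambda^*/U_\lambda^*\to1$ uniformly in $\Sigma$. This gives
\begin{equation}\label{ms}
-\Delta w_\lambda\ge c\mu_j\Big[(1-|y|^{-2})\,e(y)\,\Omega(y)-\epsilon|y|^{-n-1/2}\Big],\qquad\Omega:=\Big(|y|^2-\frac{2d}{\lambda_0}y_n+1\Big)^{-\frac{n+2}2}.
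\end{equation}
Here $e(y)=y_n$ in case (a), $e(y)=|y_n|$ in case (b), and $\epsilon\to0$ as $j\to\infty$ and $\lambda\to\lambda_0$.

Let $\psi:=(1-|y|^{-2})|y|^{-m}$. The Dirichlet Green function $G$ of $\Sigma$ satisfies
$$G(y,y')\ge c\psi(y)\psi(y'),\qquad\int_\Sigma G(y,y')|y'|^{-n-1/2}dy'=C\big(|y|^{-m}-|y|^{-m-1/2}\big)\le C\psi(y).$$
The first bound is the Kelvin transform of the usual one in the ball. We claim that the Green potential of $(1-|y|^{-2})e\Omega$ is at least $c\psi$. In case (b) this is clear. In case (a) the negative part of this function is at most $|y|^{-n-1}$. On the other hand, by Fatou's lemma, $\int_\Sigma\psi(1-|y|^{-2})y_n^+\Omega\to\infty$ as $A\to\infty$, because the limiting integrand behaves like $(|y|-1)^2|y-e_n|^{-n-2}$ near $e_n$. So the claim holds once $A$ is fixed large enough.

Consequently there is an interval $[\lambda_1,\lambda_2]$, with $\lambda_1<\lambda_0<\lambda_2$, on which $w_\lambda\ge0$ implies $w_\lambda\ge c\mu_j\psi$ for $j$ large, by \eqref{ms}. The map $\lambda\mapsto w_\lambda/\psi$ is continuous into $L^\infty(\Sigma)$. Hence the set of $\lambda\in[\lambda_1,\lambda_2]$ with $w_\lambda\ge0$ is open and closed. It contains $\lambda_1$, and therefore $\lambda_2$. Letting $j\to\infty$ we get $U_{\lambda_2}\ge U^*_{\lambda_2}$ in $\Sigma$, a contradiction. \qed

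\section{Appendix}

We keep the notation of Sections \ref{s2} and \ref{s3}. The statements hold for $\xi\in V(k,N)$, with $\beta$ small and $N$ large, in both cases (T) and (D).

\begin{lem}\label{point}
The following estimates hold on $\R^n_+$.
\begin{enumerate}
\item[(i)] $|\DD\delta_i|\le C\theta_i\delta_i$, and $\varphi_i=\chi\delta_i(1+f_i)$ with $|f_i|\le Cs^{1/2}$ and $|\DD f_i|\le C\theta_is^{1/2}$.
\item[(ii)] $|R_i|\le C\delta_i/\rho_i$ and $|\DD R_i|\le C\theta_i\delta_i/\rho_i$.
\item[(iii)] For $0\le l\le n$ we have $Z_{il}=\chi\big(Z^0_{il}+O(s^{1/2}\delta_i)\big)$, $|LZ_{il}|\le CG_i$, $|\DD LZ_{il}|\le C\theta_iG_i$, and
$$\sqrt{\det g}\,LZ_{il}=-\Delta Z^0_{il}+O\big(s^{1/2}\delta_i^p+\delta_i/\rho_i\big).$$
\end{enumerate}
\end{lem}

\begin{proof}
Drop the index $i$ and let $y:=(x-a)/\mu$. In case (T) we have $|\hat Y(x)-\dot a|\le C\rho$ and $|\dot a|\le Cs^{1/2}$. In case (D) both quantities vanish. Hence $|\DD y|\le C\theta(1+|y|)$. This gives (i), because $f=K(a)^{-m/4}U(T_ay)/U(y)-1$ vanishes for $a=0$.

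Since $-\Delta U=U^p$, the function $R_i$ is a finite sum of terms $e(x,a)\mu^{-m/2-j}P(T_ay)$ with $j\in\{0,1,2\}$. Here $P$ is a derivative of order $j$ of $U$, or is $U^p$ with $j=2$. The coefficient $e$ is $C^3$ and vanishes for $|x|\ge2r_0$, and $e(a,a)=0$ when $j=2$. In the latter case $e=O(\rho)$ and
$$\DD e=(\hat Y-\dot a)\cdot\n_xe+\dot a\cdot(\n_x+\n_a)e=O(\theta\rho).$$
This proves (ii), and the same bounds for $\mu\partial_aR_i$ and $\mu\partial_\mu R_i$. To get (iii), differentiate $L\varphi=K\varphi^p+R_i$ in the parameters and use $|x|\delta^p\le C(s^{1/2}\delta^p+\delta/\rho)$.
\end{proof}

\begin{lem}\label{one}
We have $I(\varphi_{a,\mu})=SK(a)^{-m/2}+b(a)\mu+O(\mu^2)$, where $b(\cdot)$ is $C^2$ and $b(0)=b$. The remainder keeps its order under $\partial_a$ and $\mu\partial_\mu$. Moreover $SK(a)^{-m/2}-S+q(a)$ is $O(|a|^3)$, with gradient $O(|a|^2)$.
\end{lem}

\begin{proof}
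We use the identity $\|\chi f\|^2=\int\chi^2|\n f|^2+f^2\chi L\chi$ and substitute $x=a+\mu T_a^{-1}y$. This gives
$$K(a)^{m/2}I(\varphi_{a,\mu})=\int_{\R^n_+}\Big[\frac12A_1(a,\mu y)(\n U,\n U)+\mu^2A_2(a,\mu y)U^2-\frac{A_3(a,\mu y)}{p+1}U^{p+1}\Big]dy,$$
where the $A_j$ are $C^3$ with bounded support. With $J:=(\det g(x)/\det g(a))^{1/2}$,
$$A_1=\chi^2J\,T_ag(x)^{-1}T_a,\qquad A_3=\chi^{p+1}J\,K(x)/K(a).$$
As $n\ge5$, the functions $|y|^2|\n U|^2$, $U^2$ and $|y|^2U^{p+1}$ are integrable. So Taylor's formula gives an expansion with a remainder of the stated kind, and its constant term is $S$. In the linear term, the tangential derivatives of the $A_j$ drop out by parity. Since $\partial_n\det g=0$ on the boundary, $\partial_nA_1(a,0)$ is tangential and trace free, and it drops out by rotational symmetry. What remains is $\partial_nA_3(a,0)=-\partial_\nu K(a)/K(a)$, which gives $b(0)=b$. The last assertion is Taylor's formula for $K_1$.
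\end{proof}

\begin{lem}\label{two}
For $i\ne j$ and a small fixed $t>0$,
$$\int_{\R^n}\frac{\delta_i\delta_j}{\rho_i}\le CD_{ij}\e_{ij},\qquad\int_{\R^n}(\delta_i\delta_j)^{n/m-t}\le CD_{ij}^{mt}\e_{ij}^{n/m-t},\qquad\int_{\R^n_+}\delta_i^p\delta_j=\psi(\e_{ij}),$$
where $\psi(0)=0$ and $\psi'(\e)=c_1+O(\e^{2/m})$ as $\e\to0$.
\end{lem}

\begin{proof}
Let $\alpha,\alpha'<n<\alpha+\alpha'$. Then $\int\rho_i^{-\alpha}\rho_j^{-\alpha'}\le Cr^{n-\alpha-\alpha'}$, for $r=|a_i-a_j|$ by scaling and for $r=\mu_i,\mu_j$ by rearrangement. So it holds for $r=D_{ij}$, which gives the first two bounds. The third integral is half the integral over $\R^n$, and by conformal invariance it depends only on $\e_{ij}$. We evaluate it for $a_i=a_j$, $\mu_j=1$ and $\mu_i=\mu$ small. It then equals
$$\mu^{m/2}\int_{\R^n_+}U^p(y)U(\mu y)\,dy=\mu^{m/2}(c_1+O(\mu)),$$
and the remainder keeps its order under $\mu\partial_\mu$.
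\end{proof}

\begin{lem}\label{overlap}
On $\R^n$ we have
$$\int W\sigma^{p+1}\varpi^{n/m}\le Cs^{2/m-7\beta}s_\theta,\qquad\int\sigma^{p+1}\varpi^{3/4}=o(1),\qquad\big|W^{1/2}\sigma^p\varpi^{1-\beta}\big|_*^2\le Cs^\kappa s_\theta.$$
\end{lem}

\begin{proof}
We first show that, if $i\neq j$ and $\mu_i\le\mu_j$,
\begin{equation}\label{pair}
\int W(\delta_i\delta_j)^{n/m}\le CN^\beta\theta_i\,\e_{ij}^{n/m-2\beta}.
\end{equation}
For $W=1$ this follows from Lemma \ref{two} with $t=\beta$ and the bound $\delta_i\delta_j\le C(\mu_i\mu_j)^{-m/2}$. In case (D) we may take $\theta_l=\mu_l^{-\gamma}$, by homogeneity. Let $f:=\sum_l\rho_l^{-m}$. By Jensen's inequality,
$$W\le\Big(\sum_l\pi_l\mu_l^{-m/2}\Big)^{\beta^2}=(c_0f/\sigma)^{\beta^2}\le Cf^{\beta^2}(\delta_i\delta_j)^{-\beta^2/2}.$$
On any cube of side $\mu_i$, the function $\delta_i\delta_j$ varies by a bounded factor, and the mean of $f^{\beta^2}$ is at most $C(N\mu_i^{-m})^{\beta^2}$. So Lemma \ref{two}, with $t=\beta^2/2$, bounds the integral by $CN^{\beta^2}\theta_i(D_{ij}/\mu_i)^\gamma\e_{ij}^{n/m-\beta^2/2}$. As $D_{ij}/\mu_i\le\e_{ij}^{-2/m}$, we obtain \eqref{pair}.

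Now $\sigma^{p+1}\varpi^{n/m}=(\sum_{i\ne j}\delta_i\delta_j)^{n/m}$. The inequalities of Minkowski and H\"older give
$$\int W\sigma^{p+1}\varpi^{n/m}\le CN^\beta\Big(\sum_{i\ne j}(\theta_i\e_{ij})^{m/n}\e_{ij}^{2(1-\beta m)/n}\Big)^{n/m}\le CN^\beta s_\theta\Big(\sum_{i\ne j}\e_{ij}^{1-\beta m}\Big)^{2/m}.$$
The first estimate follows from \eqref{sums} and $N\le1/s$.

Where $\varpi\le1/2$ we have $\sigma\le2\max\delta_i$. Hence $\int\sigma^{p+1}\le CN\le C/s$. We interpolate between this bound and $\int\sigma^{p+1}\varpi^{n/m}\le Cs^{n/m-7\beta}$, with weight $3m/(4n)\ge9/20$ on the latter. The result is $\int\sigma^{p+1}\varpi^{3/4}\le Cs^{1/5-7\beta}$. Finally
$$\big|W^{1/2}\sigma^p\varpi^{1-\beta}\big|_*^2\le\big\|\sigma^{p-1}\varpi^{2-2\beta-n/m}\big\|_{L^{n/2}}\int W\sigma^{p+1}\varpi^{n/m}.$$
The first factor is bounded, because $\frac n2(2-\frac nm)\ge\frac56>\frac34$.
\end{proof}

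\begin{lem}\label{hardy}
Let $f>0$ be locally Lipschitz and superharmonic on $\R^n$. For $v\in H^1(M)$,
$$\int_{B^+}\big(|\n\ln f|^2+\sigma^{p-1}\big)v^2+\beta^{-2}\int_M|\n\ln\omega|^2v^2+\sum_i\Big(\int_{B^+}G_i|v|\Big)^2\le C\|v\|^2,$$
where $C$ does not depend on $f$ or $\beta$.
\end{lem}

\begin{proof}
Extend $v|_{B^+}$ to a compactly supported function in $H^1(\R^n)$, which by density we may take smooth. Testing $-\Delta f$ with $v^2/f$ gives
$$\int\frac{-\Delta f}fv^2+\int|\n\ln f|^2v^2=2\int v\,\n v\cdot\n\ln f.$$
So both terms on the left are at most $4\int|\n v|^2$. Where $\varpi\le1/2$ we have $\sigma^{p-1}\le2^p(-\Delta\sigma)/\sigma$. On the complement $\sigma^{p-1}$ is $o(1)$ in $L^{n/2}$, by Lemma \ref{overlap}. On $B^+$,
$$\ln\omega=\frac\beta2\Big(\ln\sum_i\theta_i^{1/\beta}\delta_i-\ln\sigma\Big),$$
and both sums are superharmonic, which gives the bound for $\omega$. The last term is bounded by Bessel's inequality, since the Gram matrix of the $\n\delta_i$ in $L^2(\R^n)$ is bounded and $|\delta_i/\rho_i|_*=C\mu_i$.
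\end{proof}

\begin{lem}\label{weights}
Let $\Omega_i:=\max(\omega/\omega_i,\ \omega_i/\omega)$. Then, on $B^+$,
$$|\Omega_i\delta_i/\rho_i|_*\le C\mu_i,\qquad\sum_i|(\Omega_i-1)G_i|_*^2=o(1).$$
\end{lem}

\begin{proof}
We have $(\omega/\omega_i)^{2/\beta}=\sum_j\pi_j(\theta_j/\theta_i)^{1/\beta}$, and $(\theta_j/\theta_i)^{1/\beta}\le\e_{ij}^{-\beta}$ for $j\ne i$. Hence
$$\Omega_i\le(1+h_i)^{\beta/2},\qquad h_i:=\sum_{j\ne i}\e_{ij}^{-\beta}\delta_j/\delta_i,$$
and therefore $\Omega_i-1\le h_i^t$ for $\beta/2\le t\le1$. By Lemma \ref{two} and \eqref{sums}, $\sum_i\int\delta_i^{p+1}h_i=o(1)$. Taking $t=p/(p+1)$ we get
$$\sum_i|(\Omega_i-1)\delta_i^p|_*^2\le\sum_i\Big(\int\delta_i^{p+1}h_i\Big)^{2p/(p+1)}=o(1).$$
It remains to show that $|h_i^{\beta/2}\delta_i/\rho_i|_*\le C\mu_i$. By H\"older's inequality this norm is at most
$$\Big(\int\delta_i^{p+1}h_i\Big)^{\beta/2}\big\|\delta_i^{1-(p+1)\beta/2}/\rho_i\big\|_{L^r(\R^n)},\qquad\frac1r=\frac{n+2}{2n}-\frac\beta2.$$
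The last norm is finite when $n\beta<n-4$, and by scaling it equals $C\mu_i$.
\end{proof}

\end{document}
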